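\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newcommand{\sN}{^{(N)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sign}{\mathop{\mathrm{sign}}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{\uppercase{Stochastic ranking processes with arbitrary ranking rules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles ranked by a score, which may be any measurable function of a particle's own sales record, when the sales intensities depend on the current rank. For intensities of product form, an integral test on the distribution of the rates is necessary and sufficient for every such rule to have a non-random infinite particle limit. For Pareto rates with exponent $b$ the condition is $b>1/2$. The fluctuations are then $O(N^{-1/2})$ uniformly in the rule, whereas for $b\le1/2$ some rule remains macroscopically random. Monotone rules have a limit for every $b>0$. For rarely sold items we derive the move-to-front limit from four axioms on the rule. We also show that rankings by discounted sales give a one-parameter family of universality classes, with move-to-front at one end.
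\end{abstract}

\section{Introduction.}

Fix $T>0$. Let $\HH$ be the space of finite subsets of $(0,T)$, and let $\Pi$ be the law on $\HH$ of the Poisson process of rate $1$. We read $h\in\HH$ as the sales record of an item, or particle. Each particle has a type $\theta$ in a separable metric space $\Theta$. The type may contain a rate, an initial position, or random bits used by the ranking algorithm. A function of $(t,h)$ is \emph{non-anticipating} if it is unchanged when $h$ is replaced by $h\cap(0,t)$.

A \emph{ranking rule} is any real, measurable, non-anticipating function $S_t(\theta,h)$, whose value we call the score. An \emph{intensity} is a measurable non-anticipating function $W_t(\theta,h,y)$, $y\in[0,1]$, such that
\begin{equation}\label{e:W}
\begin{gathered}
0\le W_t(\theta,h,y)\le B(\theta),\\
\bigl|\sqrt{1+W_t(\theta,h,y)}-\sqrt{1+W_t(\theta,h,y')}\bigr|\le L(\theta)\,|y-y'|,
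\end{gathered}
\end{equation}
for some finite measurable functions $B$ and $L\ge1$. No moment of $B$ will be assumed finite. The main example is the product form
\begin{equation}\label{e:prod}
\theta=(w,u)\in(0,\infty)\times[0,1],\qquad W_t(\theta,h,y)=w\,f(y),
\end{equation}
with $f$ positive and Lipschitz on $[0,1]$. Here $w$ is the intrinsic rate of the item, $u$ is its initial position, and $f(y)$ is the attention received at position $y$. One can take $L=1+C_f\sqrt w$, with $C_f$ depending only on $f$.

Take types $\theta\sN_1,\ldots,\theta\sN_N$, and independent Poisson random measures $\pi\sN_1,\ldots,\pi\sN_N$ of unit intensity on $(0,T)\times(0,\infty)$. The records $\nu\sN_i$ and the scaled positions $Y\sN_i$ are defined by
\begin{equation}\label{e:nu}
\nu\sN_i=\{t\;;\ (t,\xi)\in\pi\sN_i\mbox{ for some }\xi\le W_t(\theta\sN_i,\nu\sN_i,Y\sN_i(t))\},
\end{equation}
\begin{equation}\label{e:Y}
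Y\sN_i(t)=F\sN\bigl(t,S_t(\theta\sN_i,\nu\sN_i)\bigr),\quad
F\sN(t,x)=\frac1N\sum_{j=1}^N\one_{S_t(\theta\sN_j,\nu\sN_j)>x}\,.
\end{equation}
Thus $Y\sN_i(t)$ is the fraction of particles with a higher score than $i$. Only finitely many points of the $\pi\sN_i$ can be accepted in \eqref{e:nu}, and inspecting them in order of time determines the process. Put
\[
\Lambda\sN=\frac1N\sum_{i=1}^N\delta_{\theta\sN_i},\qquad
\mu\sN_t=\frac1N\sum_{i=1}^N\delta_{(\theta\sN_i,Y\sN_i(t))}\,.
\]

If the score is the time of the latest sale, and is $-u$ before the first sale, we obtain the move-to-front rule of Tsetlin \cite{Ts}. For this rule the convergence of $\mu\sN_t$, or hydrodynamic limit, is due to K.~Hattori and T.~Hattori \cite{HH} for constant rates, and to Hariya, Hattori, Hattori, Nagahata, Takeshima and Kobayashi \cite{timedep} for time dependent ones. Nagahata \cite{Na} found the fluctuations of a tagged particle. Rank dependent intensities were introduced by Hattori and Kusuoka \cite{HK}. The most general result known to us is that of Hattori \cite{Ha}. It assumes that the rates have finite mean and that $|\partial W/\partial y|$ has a bound common to all particles. In \eqref{e:prod} with non-constant $f$, this forces $w$ to be bounded. For rankings by cumulative sales, the long time behaviour at fixed $N$ is studied in \cite{AGS}.

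The algorithm behind an actual ranking is usually undisclosed, and the rates fitted in \cite{timedep} have infinite mean. The Appendix of \cite{timedep} argues informally that the algorithm should be immaterial for unpopular items, so that move-to-front is a universal model. This leaves two questions. When does a ranking with an unknown rule have a non-random limit? When is the limit that of move-to-front?

To describe the limit, call a measurable function $F(t,x)$ on $[0,T]\times\R$ a \emph{profile} if, for each $t$, it is the mass of $(x,\infty)$ under some probability distribution on $\R$. We write $\|F(t)-G(t)\|=\sup_x|F(t,x)-G(t,x)|$. Let $P^F_\theta$ be the law of the record of a single particle with intensity $W_t(\theta,h,F(t,S_t(\theta,h)))$. For a probability distribution $\Lambda$ on $\Theta$ put
\begin{equation}\label{e:Phi}
\Phi_\Lambda F(t,x)=\int_\Theta P^F_\theta[\,S_t(\theta,\cdot)>x\,]\,\Lambda(d\theta).
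\end{equation}
We allow two ways of choosing the types.
\begin{itemize}
\item[(A)] For each $N$ the types are independent with law $\Lambda$, and the array of types is independent of the Poisson random measures.
\item[(B)] The types are non-random and $\Lambda\sN\to\Lambda$ weakly. The functions $S$, $W$, $B$, $L$ are continuous in $\theta$, and for each $t$ the law of $S_t$ under $\Lambda\otimes\Pi$ has no atoms.
\end{itemize}

\begin{theorem}\label{t:main}
Put $m(x)=\int_\Theta(L\wedge x)\,d\Lambda$, and assume
\begin{equation}\label{e:test}
\int_1^\infty\frac{dx}{x\,m(x)^2}=\infty.
\end{equation}
Then the following hold for every ranking rule.
\begin{enumerate}
\item There is exactly one profile $F$ with $F=\Phi_\Lambda F$.
\item Assume {\rm(A)} or {\rm(B)}, and let $t\in[0,T]$. Almost surely, $\|F\sN(t)-F(t)\|\to0$ as $N\to\infty$, and $\mu\sN_t$ converges weakly to the law $\mu_t$ of $(\theta,F(t,S_t(\theta,h)))$ under $\Lambda(d\theta)P^F_\theta(dh)$.
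\item Fix $N$ and non-random types with $\int L\,d\Lambda\sN\le\bar L$, and let $F_N$ be the profile in {\rm(i)} for $\Lambda\sN$. There is $c>0$, depending only on $T$ and $\bar L$, such that
\[
\PP\bigl[\,\sqrt N\,\|F\sN(t)-F_N(t)\|>x\,\bigr]\le e^{1-cx^2},\qquad x>0,\ t\in[0,T].
\]
\end{enumerate}
\end{theorem}

Condition \eqref{e:test} holds if $L$ is integrable. For \eqref{e:prod} this requires only a moment of order $1/2$ of $w$. The setting of \cite{Ha} falls under (B) with $L$ constant. The convergence there is uniform in time, while ours is for each $t$, since the rule is only measurable in $t$.

For product intensities, the condition cannot be weakened.

\begin{theorem}\label{t:random}
Consider \eqref{e:prod} with $f\in C^1[0,1]$, $f>0$ and $f'<0$. Assume {\rm(A)} with $\Lambda(dw\,du)=\lambda(dw)\,du$. Put $m_\lambda(x)=\int(\sqrt w\wedge x)\,\lambda(dw)$, and suppose
\begin{equation}\label{e:fail}
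\int_1^\infty\frac{dx}{x\,m_\lambda(x)^2}<\infty.
\end{equation}
Then there exist $\delta>0$, times $t,t'\in(0,T)$, and a ranking rule, independent of $w$ and $N$ and almost surely without ties, with the following property. All particles with $u<1/2$ have the same displacement $Z\sN=Y\sN_i(t)-Y\sN_i(t')$, and
\[
\lim_{N\to\infty}\PP[\,Z\sN\ge\delta\,]=\lim_{N\to\infty}\PP[\,Z\sN\le-\delta\,]=\frac12\,.
\]
\end{theorem}

\begin{corollary}\label{c:iff}
Let $f$ and the types be as in Theorem~{\rm\ref{t:random}}, with $\lambda$ arbitrary. Then $\mu\sN_t$ converges in probability to a non-random limit, for every rule and every $t$, if and only if the integral in \eqref{e:fail} diverges. For the Pareto distribution
\begin{equation}\label{e:Pareto}
\lambda([w,\infty))=1\wedge(a/w)^b,\qquad a,b>0,
\end{equation}
this happens if and only if $b>1/2$.
\end{corollary}

\begin{proof}
With $L=1+C_f\sqrt w$, the ratio $m/m_\lambda$ is bounded on $[1,\infty)$, so divergence implies \eqref{e:test}. If \eqref{e:fail} holds, integrate $g(u)y$ against $\mu\sN_t-\mu\sN_{t'}$, where $g$ is continuous, supported in $[0,1/2)$, and has integral $1$. The result is $(1+o(1))Z\sN$, which has no constant limit. For \eqref{e:Pareto}, $m_\lambda(x)$ is bounded if $b>1/2$, is of order $\log x$ if $b=1/2$, and is of order $x^{1-2b}$ if $b<1/2$.
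\end{proof}

The rule in Theorem~\ref{t:random} is built for the purpose. It compares sales in consecutive periods, as a list of trending items would, and its periods accumulate at $t=0$. For Pareto rates, a lack of monotonicity is unavoidable in such an example. If the rule ignores $w$ and an additional sale never lowers the score, the limit exists for all $b>0$ (Theorem~\ref{t:mono}).

The second question is treated in Theorems~\ref{t:univ} and~\ref{t:class}. When sales are rare, every rule satisfying four simple axioms has the move-to-front limit. This is a precise form of the universality proposed in \cite{timedep}. Sales discounted by a power $\alpha$ of their age, however, lead to a different limit for each $\alpha$.

Two comments place these results.
\begin{description}
\item[Method: ] Girsanov's theorem and relative entropy are established tools for mean field limits with measurable coefficients. See Lacker \cite{La} for path dependent and rank based diffusions, and Lim and Zhang \cite{LZ} for jump processes, both with bounded interaction. Here the total entropy involves the mean of $L^2$, that is, of $w$. To pass from $L^2$ to $L$, we order the particles by $L$ and bound the entropy of every initial segment separately. These bounds enter Marton's sequential coupling \cite{Ma} through a summation by parts. Deducing concentration by conditioning on the deviation is also Marton's idea.
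\item[Application: ] The exponents reported in \cite{timedep} are $b=0.809$ for Amazon.co.jp and $b=0.872$ for 2ch.net. Both exceed $1/2$. For Zipf's law $w\sN_i=a(N/i)^{1/b}$ with $b>1/2$, the averages of $L$ are bounded in $N$. So Theorem~\ref{t:main}(iii) applies with no knowledge of the score in use.
\end{description}

Sections~2 and~3 contain the proofs of Theorems~\ref{t:main} and~\ref{t:random}. Section~4 deals with monotone rules, and Section~5 with rarely sold items. The Appendix explains what the new limits mean for estimates of $b$.

\section{Proof of Theorem~\ref{t:main}.}

In this section $C$ denotes constants depending only on $T$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. From now on we drop the superscript $(N)$ from $\theta_i$, $\pi_i$, $\nu_i$ and $Y_i$. Put
\[
\omega(r)=\int(1\wedge rL)\,d\Lambda,\qquad \omega_N(r)=\int(1\wedge rL)\,d\Lambda\sN .
\]
Since $\omega(r)=r\,m(1/r)$, condition \eqref{e:test} says that $\int_0^1\omega(\sqrt z)^{-2}dz=\infty$. We use it through Osgood's argument: for non-decreasing functions $z_n\ge0$ and positive numbers $\eps_n\to0$,
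\begin{equation}\label{e:Osgood}
z_n(t)\le\eps_n+C\int_0^t\omega\bigl(\sqrt{z_n(s)}\bigr)^2ds\ \ (t\le T)
\quad\mbox{implies}\quad z_n(T)\to0.
\end{equation}
Indeed, the right hand side $\zeta_n(t)$ of the inequality satisfies $\int_{\eps_n}^{\zeta_n(T)}\omega(\sqrt z)^{-2}dz\le CT$.

We also use that, for any independent real random variables $X_i$,
\begin{equation}\label{e:emp}
\Bigl\|\sup_x\Bigl|\frac1N\sum_{i=1}^N(\one_{X_i>x}-\PP[X_i>x])\Bigr|\Bigr\|_4\le\frac C{\sqrt N}\,.
\end{equation}
This follows from symmetrization, and Doob's inequality for the random signs arranged in the order of the $X_i$.

The heart of the proof is the next lemma. Predictability refers to the filtration generated by all the $\pi_i$.

\begin{lemma}\label{l:coupling}
Fix non-random types $\theta_1,\ldots,\theta_N$, a rule, and a profile $F$. Define $\nu_i$ by \eqref{e:nu}, with any predictable $[0,1]$-valued processes $y_i$ in place of $Y_i$. Let $\Delta\le1$ be predictable, with
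\[
|y_i(s)-F(s,S_s(\theta_i,\nu_i))|\le\Delta(s)\quad\mbox{for all $i$ and $s$}.
\]
Let $t\le T$, let $A$ be an event with $\PP[A]\ge e^{-\kappa}$, and put $r^2=\EE[\int_0^t\Delta(s)^2ds\mid A]$. Let $\bar\nu_i$ be independent with laws $P^F_{\theta_i}$. Then the conditional law of $(\nu_i\cap(0,t))_i$ given $A$ can be coupled with the law of $(\bar\nu_i\cap(0,t))_i$ so that the number $K$ of differing coordinates satisfies
\[
\|K/N\|_2\le C\,\omega_N(r)+C\sqrt{(1+\kappa)/N}\,.
\]
\end{lemma}

It implies that an approximate fixed point of \eqref{e:Phi} describes the particle system. For use in Section~5 we let the rule depend on $N$.

\begin{lemma}\label{l:approx}
Assume \eqref{e:test}. Let the types be non-random, with $\omega_N\to\omega$ uniformly. For each $N$ take a rule and a profile $F_N$, and put
\[
E_N(t)=\|\Phi_{\Lambda\sN}F_N(t)-F_N(t)\|.
\]
Suppose $\int_0^TE_N(s)^2ds\to0$. Then $\|F\sN(t)-F_N(t)\|\to0$ almost surely, for each $t$ with $E_N(t)\to0$. Moreover, for uniformly bounded measurable functions $g_N$,
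\begin{equation}\label{e:gN}
\frac1N\sum_{i=1}^N\Bigl(g_N(\theta_i,\nu_i)-\int g_N(\theta_i,h)\,P^{F_N}_{\theta_i}(dh)\Bigr)\to0\quad\mbox{almost surely}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~{\rm\ref{l:approx}} assuming Lemma~{\rm\ref{l:coupling}}]
Take $y_i=Y_i$, $F=F_N$ and $\Delta(t)=\|F\sN(t)-F_N(t)\|$, and put $d(t)=\EE[\Delta(t)^2\mid A]^{1/2}$. In the coupling, $F\sN(t,\cdot)$ is within $K/N$ of the corresponding function for the $\bar\nu_i$, whose mean is $\Phi_{\Lambda\sN}F_N(t,\cdot)$. Hence, by \eqref{e:emp},
\begin{equation}\label{e:key}
d(t)\le E_N(t)+C\sqrt{\frac{1+\kappa}N}+C\,\omega_N\Bigl(\Bigl(\int_0^td(s)^2ds\Bigr)^{1/2}\Bigr).
\end{equation}
This inequality holds for all types, rules and profiles.

Let $A=A_N$ be any events with $\PP[A_N]\ge N^{-2}$, and take $\kappa=2\log N$. Square \eqref{e:key} and integrate. Then \eqref{e:Osgood} gives $\int_0^Td(s)^2ds\to0$, and \eqref{e:key} gives $d(t)\to0$ if $E_N(t)\to0$. For such $t$ and any $\eps>0$, it follows that $\PP[\Delta(t)>\eps]<N^{-2}$ for all large $N$. Otherwise we could use this event as $A_N$ for infinitely many $N$, and have $d(t)\ge\eps$. The Borel--Cantelli lemma proves the first assertion.

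By Lemma~\ref{l:coupling} with $t=T$, the conditional second moment given $A_N$ of the expression in \eqref{e:gN} also tends to $0$. The same reasoning proves \eqref{e:gN}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}} assuming Lemma~{\rm\ref{l:coupling}}]
(i) Let $F$ and $G$ be profiles. Apply Lemma~\ref{l:coupling} with $A=\Omega$, all types equal to $\theta$, $y_i(s)=G(s,S_s(\theta,\nu_i))$ and $\Delta(s)=\|F(s)-G(s)\|$. Letting $N\to\infty$ shows that the restrictions of $P^F_\theta$ and $P^G_\theta$ to $(0,t)$ are within $C(1\wedge rL(\theta))$ in total variation. Therefore
\begin{equation}\label{e:PhiFG}
\|\Phi_\Lambda F(t)-\Phi_\Lambda G(t)\|\le C\,\omega\Bigl(\Bigl(\int_0^t\|F(s)-G(s)\|^2ds\Bigr)^{1/2}\Bigr).
\end{equation}
Uniqueness follows from \eqref{e:Osgood}. For existence, start from any profile, put $G_{n+1}=\Phi_\Lambda G_n$, and let
\[
z(t)=\limsup_{n,n'\to\infty}\int_0^t\|G_n(s)-G_{n'}(s)\|^2ds.
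\]
By \eqref{e:PhiFG} and Fatou's lemma, $z(t)\le C\int_0^t\omega(\sqrt{z(s)})^2ds$, so $z=0$. By \eqref{e:PhiFG} again, $G_n$ converges uniformly in $(t,x)$, and its limit is a profile fixed by $\Phi_\Lambda$.

(ii) Take $F_N=F$, and put $Q_N(d\theta\,dh)=\Lambda\sN(d\theta)P^F_\theta(dh)$. We claim that the following holds in case (B), and almost surely in case (A):
\begin{equation}\label{e:types}
\begin{gathered}
\omega_N\to\omega\mbox{ uniformly},\qquad\int_0^TE_N(s)^2ds\to0,\qquad E_N(t)\to0,\\
\mbox{the law of $(\theta,F(t,S_t))$ under $Q_N$ converges weakly to $\mu_t$.}
\end{gathered}
\end{equation}
Pointwise convergence suffices for $\omega_N$, because these functions and $\omega$ are continuous, non-decreasing, and equal to $1$ on $[1,\infty)$. Recall also that weak convergence on a separable metric space is determined by countably many bounded uniformly continuous functions.

In case (A), the first and last statements follow from the fourth moment bound for averages of bounded independent variables. Further, $\Phi_{\Lambda\sN}F(s,\cdot)$ is the conditional expectation, given the types, of the empirical tail function of $N$ independent variables with tail $F(s,\cdot)$. Jensen's inequality and \eqref{e:emp} give $\EE[E_N(s)^4]\le CN^{-2}$ for all $s$. Summing over $N$ proves the other two statements.

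In case (B), put $q_s=W_s(\theta,h,F(s,S_s(\theta,h)))$. As for any profile and any type,
\begin{equation}\label{e:density}
\frac{dP^F_\theta}{d\Pi}(h)=\exp\Bigl(T-\int_0^Tq_s\,ds\Bigr)\prod_{\tau\in h}q_\tau\le e^TB(\theta)^{|h|}.
\end{equation}
Absolute continuity and $F=\Phi_\Lambda F$ show that $F(s,\cdot)$ is continuous. Hence $q_s$ is continuous in $\theta$, and so is the density \eqref{e:density}, since $B$ is locally bounded. By Scheff\'e's lemma, $P^F_\theta$ is continuous in $\theta$ in total variation. So $\int g(\theta,S_s(\theta,h))P^F_\theta(dh)$ is continuous in $\theta$ for bounded continuous $g$. Thus the law of $(\theta,S_s)$ under $Q_N$ converges weakly to its law under $\Lambda(d\theta)P^F_\theta(dh)$. With the continuity of $F(s,\cdot)$ and of $L$, this gives \eqref{e:types}.

Now condition on types satisfying \eqref{e:types}. Lemma~\ref{l:approx} gives $\|F\sN(t)-F(t)\|\to0$, hence $\max_i|Y_i(t)-F(t,S_t(\theta_i,\nu_i))|\to0$. Use \eqref{e:gN} with $g_N=g(\theta,F(t,S_t))$, where $g$ is bounded and uniformly continuous. We obtain $\int g\,d\mu\sN_t\to\int g\,d\mu_t$ almost surely, as required.

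(iii) Here $E_N=0$ and $\omega_N(r)\le\bar Lr$. By \eqref{e:key} and Gronwall's inequality, $cNd(t)^2\le1+\kappa$ with $c=c(T,\bar L)$. Choose $A=\{\sqrt N\Delta(t)>x\}$, which we may assume to have positive probability, and $\kappa=-\log\PP[A]$. Then $cx^2\le1-\log\PP[A]$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{l:coupling}}]
Write $\QQ=\PP[\,\cdot\mid A]$, $L_i=L(\theta_i)$ and $\eps=\sqrt{(1+\kappa)/N}$. We may assume $\eps\le1$ and $L_1\le\cdots\le L_N$.

\emph{Step 1: auxiliary records.} For $p,q\ge0$, put $\chi(p,q)=p$ if $q\ge1$ and $q/2\le p\le2q$, and $\chi(p,q)=q$ otherwise. With $\varrho=|\sqrt{1+p}-\sqrt{1+q}|$ we have
\begin{equation}\label{e:chi}
(\chi-q)^2\le10\varrho^2q,\qquad|p-\chi|\le3\varrho+11\varrho^2.
\end{equation}
In the first case of the definition, this follows from $|p-q|\le(\sqrt3+\sqrt2)\varrho\sqrt q$. In the second case write $|p-q|=2\varrho\sqrt{1+p\wedge q}+\varrho^2$. If $p\wedge q<1$ we are done. Otherwise $p\vee q>2(p\wedge q)\ge2$, which implies $\sqrt{1+p\wedge q}\le5\varrho$.

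Let $p_i(s)$ be the intensity of $\nu_i$. We construct a record $\eta_i$ from the same $\pi_i$, with intensity
\[
\hat p_i(s)=\begin{cases}\chi(p_i(s),q_i(s))&\mbox{if }\eta_i\cap(0,s)=\nu_i\cap(0,s),\\ q_i(s)&\mbox{otherwise,}\end{cases}
\]
where $q_i(s)=W_s(\theta_i,\eta_i,F(s,S_s(\theta_i,\eta_i)))$. As long as the two records agree, \eqref{e:W} gives $\varrho\le L_i\Delta(s)$. Hence, at all times,
\begin{equation}\label{e:phat}
q_i/2\le\hat p_i\le2q_i,\qquad(\hat p_i-q_i)^2\le10L_i^2\Delta^2q_i.
\end{equation}

Let $K'$ be the number of $i$ for which $\eta_i\cap(0,t)\ne\nu_i\cap(0,t)$. Put $D(s)=\int_0^s\Delta^2$ and $x_i=1\wedge L_i\sqrt{D(t)}$. Let $J$ count those $i$ whose first disagreement occurs at a time $s<t$ with $L_i^2D(s)\le1$. Then $K'\le J+\sum_ix_i$. By \eqref{e:chi} and the Schwarz inequality, the compensator $\tilde J$ of $J$ satisfies
\[
\tilde J\le\sum_i\int_0^t(3L_i\Delta+11L_i^2\Delta^2)\one_{L_i^2D\le1}\,ds\le(3\sqrt T+11)\sum_ix_i.
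\]
Since $J$ has unit jumps, $\EE[\exp(J-(e-1)\tilde J)]\le1$. Thus $\QQ[J-2\tilde J>\kappa+z]\le e^{-z}$ for $z\ge0$. Taking norms under $\QQ$, and using $\|x_i\|_2\le1\wedge L_ir$, we get
\begin{equation}\label{e:K1}
\|K'\|_2\le CN\omega_N(r)+\kappa+\sqrt2\le CN\omega_N(r)+2N\eps.
\end{equation}

\emph{Step 2: entropy of initial segments.} From here on all records are restricted to $(0,t)$, and $P_i$ denotes the restriction of $P^F_{\theta_i}$. Let $H_k$ be the relative entropy of the $\QQ$-law of $(\eta_1,\ldots,\eta_k)$ with respect to $P_1\otimes\cdots\otimes P_k$. We claim that
\begin{equation}\label{e:Hk}
H_k\le2\kappa+10r^2\sum_{i\le k}L_i^2,\qquad k=1,\ldots,N.
\end{equation}
For predictable $\gamma_i$ with values in $[1/2,2]$, the variable
\[
\prod_{i\le k}\Bigl\{\exp\Bigl(-\int_0^t(\gamma_i-1)\hat p_i\,ds\Bigr)\prod_{\tau\in\eta_i}\gamma_i(\tau)\Bigr\}
\]
has mean $1$, because the intensities are bounded. Call it $R$ when $\gamma_i=q_i/\hat p_i$, and $R'$ when $\gamma_i=\hat p_i/q_i$, with $\gamma_i=1$ where $q_i=0$.

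By Girsanov's theorem, under $R\cdot\PP$ each $\eta_i$, $i\le k$, has the intensity $q_i$, which is a function of its own past. A multivariate point process is determined in law by its intensity as a function of its past (see \cite{Ja} for both facts). So $(\eta_1,\ldots,\eta_k)$ has law $P_1\otimes\cdots\otimes P_k$ under $R\cdot\PP$. Also, by \eqref{e:phat},
\[
\log(RR')=-\sum_{i\le k}\int_0^t\frac{(\hat p_i-q_i)^2}{q_i}\one_{q_i>0}\,ds\ge-10D(t)\sum_{i\le k}L_i^2.
\]
For $X>0$, Jensen's inequality gives $\EE_\QQ[\log X]\le\kappa+\log\EE[X]$. Apply this to $X=e^{g(\eta_1,\ldots,\eta_k)}R$, with $g$ bounded and measurable, and to $X=R'$. Adding the results,
\[
\EE_\QQ[g]-\log\int e^g\,d(P_1\otimes\cdots\otimes P_k)\le2\kappa+10r^2\sum_{i\le k}L_i^2.
\]
The supremum of the left hand side over $g$ is $H_k$, which proves \eqref{e:Hk}.

\emph{Step 3: sequential coupling.} Let $d_k$ be the total variation distance between $P_k$ and the conditional $\QQ$-law of $\eta_k$ given $\eta_1,\ldots,\eta_{k-1}$. Put $I_k=H_k-H_{k-1}$, with $H_0=0$. The chain rule for entropy and Pinsker's inequality give $\|d_k\|_2^2\le I_k$. As in \cite{Ma}, couple these two laws maximally for $k=1,\ldots,N$ in turn. This produces independent $\bar\nu_k$ with laws $P_k$, and the variables $\one_{\eta_k\ne\bar\nu_k}-d_k$ are martingale differences. The number $K''$ of mismatches therefore satisfies
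\begin{equation}\label{e:K2}
\|K''\|_2\le\sqrt N+\sum_{k=1}^N(1\wedge\sqrt{I_k}).
\end{equation}
Put $\beta_k=L_kr+\eps$, and let $n$ be the number of $k$ with $\beta_k\le1$. The weights $1/\beta_k$ are non-increasing, so summation by parts and \eqref{e:Hk} give
\[
\sum_{k\le n}\frac{I_k}{\beta_k}\le\frac{2\kappa}{\beta_1}+10\sum_{k\le n}\frac{L_k^2r^2}{\beta_k}\le2N\eps+10\sum_{k\le n}\beta_k.
\]
Since $2\sqrt{I_k}\le I_k/\beta_k+\beta_k$, the sum in \eqref{e:K2} is at most
\[
N\eps+6\sum_{k=1}^N(1\wedge\beta_k)\le7N\eps+6N\omega_N(r).
\]
Glue this coupling to the $\QQ$-law of $(\nu_i,\eta_i)_i$ along $(\eta_i)_i$. Then $K\le K'+K''$, and \eqref{e:K1} finishes the proof of the lemma and of Theorem~\ref{t:main}.
\end{proof}

\section{Proof of Theorem~\ref{t:random}.}

A particle of rate $w$ can detect, within time $\ell$, a change of order $(w\ell)^{-1/2}$ in its position. We let two groups of particles alternately detect and amplify a small imbalance. Condition \eqref{e:fail} leaves time for infinitely many rounds. In this section $c$ and $C$ are positive constants depending only on $f$.

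\begin{lemma}\label{l:vote}
Let $z>0$ and $y\ge y'$. Let $X$ and $X'$ be independent Poisson variables with means $zf(y)$ and $zf(y')$, and put $v=\sign(X'-X)\in\{-1,0,1\}$. Then
\[
c(1\wedge z)\le\EE[v^2]\le C(1\wedge z),\qquad\EE[v]\ge c\bigl(1\wedge\sqrt z\,(y-y')\bigr)\one_{z\ge1}.
\]
\end{lemma}

\begin{proof}
Put $p=zf(y)\le p'=zf(y')$. The bounds on $\EE[v^2]$ follow from $\PP[v\ne0]\le p+p'$ and $\PP[v=0]\le\max_n\PP[X=n]\le e^{-(1\wedge p)}$.

Let $X_q$ be Poisson with mean $q$, independent of $X$, and put $\psi(q)=\EE[\sign(X_q-X)]$. Then $\psi(p)=0$, and
\begin{align*}
\psi'(q)&=\EE[\sign(X_q+1-X)-\sign(X_q-X)]\\
&\ge\PP[X_q=X]=e^{-(\sqrt q-\sqrt p)^2}\sum_n\PP[X_{\sqrt{pq}}=n]^2.
\end{align*}
In particular $\psi(p')\ge0$. For $q\ge p$, Chebyshev's inequality shows that at most $1+4\sqrt q$ integers carry three quarters of the law of $X_{\sqrt{pq}}$. If $z\ge1$, the last sum is therefore at least $c/\sqrt q$. Integrating, $\psi(p')\ge c(1\wedge(\sqrt{p'}-\sqrt p))$. Finally $\sqrt{p'}-\sqrt p\ge c\sqrt z\,(y-y')$.
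\end{proof}

\emph{The rule.} By \eqref{e:fail}, $\sum_km_\lambda(4^k)^{-2}<\infty$. Choose a summable sequence $\eps_k>0$ with $\eps_km_\lambda(4^k)^2\to\infty$, and put
\[
\ell_k=\sum_{j\ge1}2^{-|j-k|}\eps_j,\qquad t_k=2\sum_{j\ge k}\ell_j,\qquad G_k=\sqrt{\ell_k}\,m_\lambda(4^{k+1}).
\]
Then $t_k\downarrow0$, $\ell_k/2\le\ell_{k+1}\le2\ell_k$ and $G_k\to\infty$. Take an even $k_0$ so large that $t_{k_0}<1\wedge T$, and that $G_k$ exceeds a constant specified below for all $k\ge k_0$.

For $k\ge k_0$, round $k$ is the interval $(t_{k+1},t_k]$, which consists of two halves of length $\ell_k$. Note that round $k+1$ precedes round $k$. The particles with $u<1/2$ are \emph{active} in the even rounds, and the others in the odd rounds. If $i$ is active in round $k$, its vote $v_k(i)$ is the sign of its number of sales in the second half minus that in the first half. Otherwise $v_k(i)=0$. The score is
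\[
2v_{k+1}-u\ \mbox{ in the first half of round }k,\qquad-2v_{k+1}-u\ \mbox{ in the second half},
\]
and $-u$ outside the rounds. Put $Z_k=N^{-1}\sum_iv_k(i)$.

A particle active in round $k$ has $v_{k+1}=0$. In the first half, the particles with $v_{k+1}=1$ are ahead of it and those with $v_{k+1}=-1$ are behind it. In the second half these two sets change sides. So its position takes constant values $y$ and $y'$ in the two halves, with
\begin{equation}\label{e:shift}
y-y'=Z_{k+1}.
\end{equation}
Let $\mathcal F_k$ be generated by the types and the past up to time $t_{k+1}$. Given $\mathcal F_k$, the votes $v_k(i)$ are independent. Lemma~\ref{l:vote} applies to the active ones with $z=w_i\ell_k$, after reversing signs if $Z_{k+1}<0$. In particular their conditional means have a common sign.

Choose $t$ and $t'$ in the first and second halves of round $k_0$. By \eqref{e:shift}, $Z\sN=Z_{k_0+1}$.

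\emph{Symmetry.} Given the types, the vectors $v_k$ form a Markov chain as $k$ decreases. Replacing $v_{k+1}$ by $-v_{k+1}$ exchanges $y$ and $y'$ for every active particle, so it turns the law of $v_k$ into that of $-v_k$. For fixed $N$, $\PP[v_k=0]\to1$ as $k\to\infty$. Hence the law of $Z\sN$ is symmetric. Putting $\delta_k=4^{-k}$, it remains to prove
\begin{equation}\label{e:goal}
\lim_{N\to\infty}\PP[\,|Z_{k_0+1}|<\delta_{k_0+1}\,]=0.
\end{equation}

\emph{Amplification.} Put $p_k=\int(1\wedge w\ell_k)\lambda(dw)$ and $q_k=p_k/\delta_k^2$. Then $p_k/2\le p_{k+1}\le2p_k$, so that $8q_k\le q_{k+1}\le32q_k$. Let
\[
\Gamma_k=\frac1N\sum_{i\ \mathrm{active}}\bigl(1\wedge\sqrt{w_i\ell_k}\,\delta_{k+1}\bigr)\one_{w_i\ell_k\ge1}.
\]
Since $\ell_k\le1$, we have $1\wedge\sqrt{w\ell_k}\,\delta_{k+1}\ge\delta_{k+1}\sqrt{\ell_k}\,(\sqrt w\wedge4^{k+1})$. The indicator removes at most $\delta_{k+1}$ from each term. Thus, if $G_k\ge2$,
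\[
\EE[\Gamma_k]\ge\tfrac12\delta_{k+1}(G_k-1)\ge\tfrac14\delta_{k+1}G_k,\qquad\mathrm{Var}[\Gamma_k]\le p_k/N.
\]
By Lemma~\ref{l:vote}, $|\EE[Z_k\mid\mathcal F_k]|\ge c\Gamma_k$ on $\{|Z_{k+1}|\ge\delta_{k+1}\}$, and $Z_k-\EE[Z_k\mid\mathcal F_k]$ has second moment at most $Cp_k/N$. With this $c$, we require $G_k\ge2\vee(64/c)$. Then $|Z_{k+1}|\ge\delta_{k+1}$ implies $|Z_k|\ge\delta_k$, unless $\Gamma_k<\delta_{k+1}G_k/8$ or $|Z_k-\EE[Z_k\mid\mathcal F_k]|>c\delta_{k+1}G_k/16$. Chebyshev's inequality gives
\begin{equation}\label{e:amp}
\PP[\,|Z_{k+1}|\ge\delta_{k+1},\ |Z_k|<\delta_k\,]\le\frac{Cq_k}{NG_k^2}\,.
\end{equation}

\emph{The initial imbalance.} Fix $M>0$, and let $n=n(N)$ be the least index with $q_n\ge M^2N$. Then $n\to\infty$, and for large $N$
\[
q_n\le32M^2N,\qquad N\delta_n\le\frac{\sqrt{Np_n}}M,\qquad Np_n\ge\frac{16^np_n^2}{32M^2}\to\infty,
\]
where we used $p_n\ge2^{1-n}p_1$. Put $V=\sum_i\EE[v_n(i)^2\mid\mathcal F_n]$. By Lemma~\ref{l:vote} and Chebyshev's inequality, $V\ge cNp_n$ with probability tending to $1$. We work on this event.

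The conditional means of the votes have one sign and absolute value at most $1$. So the conditional variance of $NZ_n$ lies between $V-|\EE[NZ_n\mid\mathcal F_n]|$ and $V$. If it is at least $V/2$, the Berry--Esseen theorem for bounded independent summands gives
\[
\PP[\,|Z_n|<\delta_n\mid\mathcal F_n]\le C(N\delta_n+1)/\sqrt V\le C/M+o(1).
\]
Otherwise $|\EE[NZ_n\mid\mathcal F_n]|\ge V/2$, and this probability is at most $V/(V/2-N\delta_n)^2=o(1)$. Together with \eqref{e:amp},
\[
\PP[\,|Z_{k_0+1}|<\delta_{k_0+1}\,]\le\frac CM+o(1)+CM^2\sum_{k_0<k<n}\frac{8^{k-n}}{G_k^2}\,.
\]
The sum tends to $0$ because $G_k\to\infty$. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{e:goal}, and with it Theorem~\ref{t:random}.\qed

\section{Case when the ranking rule is monotone.}

For a monotone rule, a small error in position has no more effect than a small relative change of $w$. The Pareto distribution is nearly invariant under such a change, and this removes the restriction on $b$.

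\begin{theorem}\label{t:mono}
Consider \eqref{e:prod} with $f$ non-increasing. Assume {\rm(A)} with $\Lambda(dw\,du)=\lambda(dw)\,du$, where $\lambda$ is given by \eqref{e:Pareto} with any $b>0$. Suppose that the rule does not depend on $w$, and that $S_t(u,h)\le S_t(u,h')$ whenever $h\subset h'$. Then conclusions {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{t:main}} hold.
\end{theorem}

\begin{proof}
Let $c$ be the Lipschitz constant of $\log f$, and let $C$ denote constants depending only on $f$, $a$ and $b$. Fix a profile $F$ and $\eps>0$, and put $\eps(t)=1\wedge\eps e^{Mt}$, with $M$ chosen below. From one Poisson random measure $\pi$ construct records $\nu^-$, $\nu^0$, $\nu^+$ with the intensities
\[
w\,e^{jc\eps(s)}f\bigl(F(s,S_s(u,h))\bigr),\qquad j=-1,0,1.
\]
These are non-decreasing in $h$. Let $\nu$ be constructed from $\pi$ with an intensity $wf(y(s))$. Suppose that $|y(s)-F(s,S_s(u,\nu))|\le\eps(s)$ at each point $(s,\xi)\in\pi$ with $s<t$ and $\xi\le wf(0)$. Induction over the points of $\pi$ then gives
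\begin{equation}\label{e:sandwich}
\nu^-\subset\nu\subset\nu^+\quad\mbox{on }(0,t).
\end{equation}

Let $F^\pm(t,x)=\PP[S_t(u,\nu^\pm)>x]$, where $(w,u)$ has law $\Lambda$. We show that, for some $M$ independent of $F$ and $\eps$,
\begin{equation}\label{e:half}
\|F^\pm(t)-\Phi_\Lambda F(t)\|\le\tfrac12\eps e^{Mt}.
\end{equation}
Let $K\ge a$. For $w\le K$, the probability that $\nu^\pm$ and $\nu^0$ differ before time $t$ is at most $CK\eps e^{Mt}/M$. For $w>K$, put $q(w)=\int_0^1P^F_{(w,u)}[S_t>x]\,du$ and $\gamma=e^{c\eps(t)}$. The function $q$ is defined for all $w>0$, and the same induction gives
\[
q(w/\gamma)\le\PP[\,S_t(u,\nu^\pm)>x\mid w\,]\le q(\gamma w).
\]
By a change of variable in \eqref{e:Pareto},
\[
\int_K^\infty q(\gamma w)\lambda(dw)\le\gamma^b\int_K^\infty q\,d\lambda,\qquad
\int_K^\infty q(w/\gamma)\lambda(dw)\ge\gamma^{-b}\int_K^\infty q\,d\lambda.
\]
So the rates $w>K$ contribute at most $(\gamma^b-1)(a/K)^b\le CK^{-b}\eps e^{Mt}$. Choosing first $K$ and then $M$ large proves \eqref{e:half}.

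If $\|G(t)-F(t)\|\le\eps e^{Mt}$ for all $t$, then \eqref{e:sandwich} gives $F^-\le\Phi_\Lambda G\le F^+$. By \eqref{e:half}, $\Phi_\Lambda$ is a contraction in the complete metric $\sup_te^{-Mt}\|F(t)-G(t)\|$. This proves (i).

Now let $F$ be the fixed point, and let $\eps\le e^{-MT}$. Construct $\nu_i^\pm$ and $\nu_i^0$ from $\pi_i$. Call a time $s$ \emph{bad} if, for one of the two signs, the empirical tail function of the $S_s(u_i,\nu_i^\pm)$ is at distance more than $\eps/2$ from $F^\pm(s,\cdot)$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} gives $\PP[s\mbox{ is bad}]\le4e^{-N\eps^2/2}$. The set of bad times is predictable, once the types are included in the filtration. Hence the probability that some $\pi_i$ has a point $(s,\xi)$ with $s$ bad and $\xi\le N^{3/b}f(0)$ is at most $4Tf(0)N^{1+3/b}e^{-N\eps^2/2}$. Also $\PP[\max_iw_i>N^{3/b}]\le a^bN^{-2}$. Almost surely, for large $N$, neither of these events occurs and the given time $t$ is not bad.

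If $\nu_i^-\subset\nu_i\subset\nu_i^+$ on $(0,s)$ for all $i$, and $s$ is not bad, then \eqref{e:half} gives $\|F\sN(s)-F(s)\|\le\eps(s)$. The induction behind \eqref{e:sandwich} therefore works for all particles together, up to time $T$. It follows that $\limsup_N\|F\sN(t)-F(t)\|\le\eps e^{MT}$. Moreover $\nu_i=\nu_i^0$ whenever $\nu_i^-=\nu_i^+$. The latter events are independent, and their common probability tends to $1$ as $\eps\downarrow0$. The law of large numbers for the independent pairs $(\theta_i,\nu_i^0)$ now gives (ii).
\end{proof}

\section{Scaling limit for rarely sold items.}

We return to general types and intensities, and let $u:\Theta\to[0,1]$ be measurable. Let $\sigma_t(h)>0$ be measurable, and defined for all $t>0$ and all non-empty finite $h\subset(0,t)$. It determines the rule whose score is $\sigma_t(h\cap(0,t))$ after the first sale and $-u(\theta)$ before it. Making sales $R$ times rarer, and observing for $R$ times longer, amounts to replacing $\sigma$ by
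\[
\sigma^R_t(h)=\sigma_{Rt}(Rh).
\]
The rules which appear as $R\to\infty$ are
\[
\sigma^{[\alpha]}_t(h)=\sum_{\tau\in h}(t-\tau)^{-\alpha},\quad0<\alpha<\infty,\qquad\sigma^{[\infty]}_t(h)=\max h.
\]
The last one is move-to-front. Write $\mu^{[\alpha]}_t$ for the limit in Theorem~\ref{t:main} for $\sigma^{[\alpha]}$.

We consider two classes of rules. Call $\sigma$ a \emph{recency rule} if it satisfies the following axioms.
\begin{itemize}
\item[(a)] Two items change order only when one of them is sold. Precisely, there is a total preorder $\preceq$ on the non-empty finite subsets of $\R$ such that, for $h,h'\subset(0,t)$, $\sigma_t(h)\le\sigma_t(h')$ if and only if $h\preceq h'$.
\item[(b)] The origin of time is irrelevant: $h\preceq h'$ implies $h+s\preceq h'+s$ for all $s\in\R$.
\item[(c)] More or later sales do no harm: $h\preceq h'$ if there is an injection $j:h\to h'$ with $j(\tau)\ge\tau$ for all $\tau$.
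\item[(d)] Old sales are forgotten: for each $h$ there is $s$ with $h\prec\{s\}$.
\end{itemize}
Call $\sigma$ a \emph{discounted count} if $\sigma_t(h)=\sum_{\tau\in h}\varphi(t-\tau)$, with $\varphi$ positive and non-increasing on $(0,\infty)$. We say that it has index $\alpha\in(0,\infty]$ if
\begin{equation}\label{e:RV}
\lim_{R\to\infty}\varphi(Rx)/\varphi(R)=x^{-\alpha},\qquad x>1,
\end{equation}
where $x^{-\infty}=0$. Exponential discounting belongs to both classes. It is the LRFU policy of \cite{LRFU}, where it is observed that in discrete time a sufficiently steep discount gives exactly the move-to-front order.

\begin{theorem}\label{t:univ}
Let $\sigma$ be a discounted count of index $\alpha$, or let $\sigma$ be a recency rule and $\alpha=\infty$. Assume \eqref{e:test}, and assume {\rm(A)} or {\rm(B)} for the rule $\sigma^{[\alpha]}$. Let the $N$-particle system use $\sigma^{R_N}$, where $R_N\to\infty$ at any speed. Then for each $t\in[0,T]$, almost surely, $\mu\sN_t\to\mu^{[\alpha]}_t$ weakly.
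\end{theorem}

\begin{proof}
Write $S^N$ and $S$ for the rules given by $\sigma^{R_N}$ and $\sigma^{[\alpha]}$. They compare two particles in the same way if either has not been sold. Let $\mathcal D_N(s)$ be the set of pairs of records, both meeting $(0,s)$, which they compare differently at time $s$. We first show that
\begin{equation}\label{e:pairs}
\Pi\otimes\Pi(\mathcal D_N(s))\to0,\qquad s\in[0,T].
\end{equation}
For $\alpha<\infty$, $\sigma^R/\varphi(R)\to\sigma^{[\alpha]}$ pointwise, and ties of $\sigma^{[\alpha]}$ have measure zero. For $\alpha=\infty$ it suffices to see that $\max h<\max h'$ implies $\sigma^R_s(h)<\sigma^R_s(h')$ for large $R$. For a discounted count this is immediate from \eqref{e:RV}. For a recency rule, use (d) to choose $s_n$ with $\{1,\ldots,n\}\prec\{s_n\}$. If $|h|=n$ and $R\max h'\ge R\max h+s_n$, then (b) and (c) give
\[
Rh\preceq R\max h+\{1,\ldots,n\}\prec\{R\max h+s_n\}\preceq Rh'.
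\]
This proves \eqref{e:pairs}.

Let $F$, $Q_N$ and $E_N$ be as in \eqref{e:types}, for the rule $S$. Condition on types for which \eqref{e:types} holds and the laws of $B$ and $L$ under $\Lambda\sN$ are tight. This is so under (B), and almost surely under (A). Put $F_N(s,x)=Q_N[S^N_s>x]$. Then
\[
\rho_N(s):=\int|F_N(s,S^N_s)-F(s,S_s)|\,dQ_N\le Q_N\otimes Q_N(\mathcal D_N(s))+E_N(s).
\]
The first term on the right tends to $0$ by \eqref{e:pairs}, \eqref{e:density} and the tightness of $B$. Hence $\rho_N(t)\to0$ and $\int_0^T\rho_N\,ds\to0$.

Let $Q'_N=\Lambda\sN(d\theta)P^{F_N}_\theta(dh)$, computed with the rule $S^N$. Construct the records under $Q_N$ and $Q_N'$ from the same Poisson random measure. By \eqref{e:W}, the intensity is Lipschitz in $y$ with constant $2L\sqrt{1+B}$. So, for every $K$, the probability of a disagreement is at most
\[
\Lambda\sN[\,2L\sqrt{1+B}>K\,]+K\int_0^T\rho_N(s)\,ds.
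\]
Thus $Q_N-Q_N'\to0$ in total variation. In particular $\|\Phi_{\Lambda\sN}F_N(s)-F_N(s)\|\to0$ uniformly in $s$, for the rule $S^N$. Apply Lemma~\ref{l:approx} with $g_N=g(\theta,F_N(t,S^N_t))$, where $g$ is bounded and uniformly continuous. Almost surely,
\[
\int g\,d\mu\sN_t=\int g_N\,dQ_N'+o(1)=\int g(\theta,F(t,S_t))\,dQ_N+o(1),
\]
which tends to $\int g\,d\mu^{[\alpha]}_t$ by \eqref{e:types}.
\end{proof}

For discounted counts there is a converse, already in the case $W=1$. The quantity usually observed is the position at time $t$ of an item whose only sale took place at time $t-s$. For the rule $\sigma^R$ its infinite particle limit is
\[
y_R(s,t)=\PP\Bigl[\,\sum_j\varphi(Rs_j)>\varphi(Rs)\Bigr],\qquad0<s<t<\infty,
\]
where the $s_j$ are the points of a Poisson process of rate $1$ on $(0,t)$. The condition $y(0+,t)=0$ below means that, in the limit, a sale takes the item to the top.

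\begin{theorem}\label{t:class}
For a discounted count the following are equivalent.
\begin{enumerate}
\item The limit $y(s,t)=\lim_{R\to\infty}y_R(s,t)$ exists for all $0<s<t$, and $y(0+,t)=0$ for all $t$.
\item \eqref{e:RV} holds for some $\alpha\in(0,\infty]$.
\end{enumerate}
In this case $y$ determines $\alpha$. In particular, $y$ is the move-to-front curve $1-e^{-s}$ if and only if $\alpha=\infty$.
\end{theorem}

\begin{proof}
Under (ii), $y(s,t)=\PP[\sum_js_j^{-\alpha}>s^{-\alpha}]$ for $\alpha<\infty$, and $y(s,t)=1-e^{-s}$ for $\alpha=\infty$. So (i) holds.

Assume (i). For $x>1$, let $V^R_n(x)$ be the Lebesgue measure of the set of $(s_1,\ldots,s_n)\in(0,x)^n$ with $\sum_j\varphi(Rs_j)\le\varphi(R)$, and let $V_0^R=1$. By scaling,
\begin{equation}\label{e:series}
1-y_{R/s}(s,sx)=e^{-sx}\sum_{n\ge0}\frac{s^n}{n!}V_n^R(x).
\end{equation}
The left hand side converges for every $s>0$, and $0\le V_n^R(x)\le x^n$. By compactness and the uniqueness of power series coefficients, each $V^R_n(x)$ has a limit $V_n(x)$, determined by $y$. For $n\ge2$ put $z_n=\inf\{z>0\;;\ V_n(e^z)>0\}\in[0,\infty]$. For fixed $z\ge0$ and all large $R$,
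\begin{equation}\label{e:zn}
\begin{aligned}
\varphi(R)&\ge n\varphi(Re^z)&&\mbox{if }z>z_n,\\
\varphi(R)&<n\varphi(Re^z)&&\mbox{if }z<z_n\mbox{ or }z=0.
\end{aligned}
\end{equation}
The first line holds because $V_n^R(e^z)>0$ and $\varphi$ is non-increasing. If the second failed for arbitrarily large $R$, we would have $V_n(e^{z'})\ge(e^{z'}-e^z)^n>0$ for $z<z'<z_n$.

By \eqref{e:zn}, $z_n$ is non-decreasing. Applying \eqref{e:zn} twice in succession gives $z_{kn}=z_k+z_n$. Comparing powers of $n$ with powers of $2$, we find $z_n=z_2\log_2n$. If $z_2=\infty$, then $V_2=0$, and \eqref{e:series} gives $y(s,t)\ge e^{-t}t^2/2$ for all $s$, contrary to (i). If $z_2=0$, then \eqref{e:zn} gives \eqref{e:RV} with $\alpha=\infty$.

Otherwise put $\alpha=(\log2)/z_2$. Let $z>0$, and let $k,n\ge2$ be integers with $k/n<e^{\alpha z}$. Choose $z'\in(0,z_n)$ with $z+z'>z_k$. For large $R$, \eqref{e:zn} gives
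\[
\varphi(R)\ge k\varphi(Re^{z+z'})>(k/n)\,\varphi(Re^z).
\]
If $k/n>e^{\alpha z}$, choose $z'>z_n$ with $z+z'<z_k$ to get the reverse inequality. Hence \eqref{e:RV} holds. In all cases $\alpha$ is a function of $z_2$, and so of $y$.
\end{proof}

\appendix
\section{Remarks on estimating the Pareto exponent.}

The limits of Section~5 are explicit when $W=w$ has law $\lambda$ on $(0,\infty)$, $1<\alpha<\infty$, and the ranking has been running for a long time. Let $s_j$ be the points of a Poisson process of rate $1$ on $(0,\infty)$, and put $M_\alpha=(\sum_js_j^{-\alpha})^{-1/\alpha}$. The Laplace functional of the Poisson process gives
\[
\EE[\exp(-zM_\alpha^{-\alpha})]=\exp\bigl(-\Gamma(1-1/\alpha)\,z^{1/\alpha}\bigr),
\]
so $M_\alpha^{-\alpha}$ has a one-sided stable law. As $t\to\infty$, the score of a particle of rate $w$ converges in law to $(w/M_\alpha)^\alpha$. An item whose only sale occurred $s$ time units ago is then at position
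\[
y_C(s)=1-\int\PP[\,M_\alpha\ge ws\,]\,\lambda(dw),
\]
and the rates of the particles behind it are distributed as $\PP[M_\alpha\ge ws]\,\lambda(dw)$. Thus $\PP[M_\alpha\ge ws]$ replaces the factor $e^{-ws}$ of \cite{HH,timedep}. For $\alpha=2$ it equals $\mathrm{erfc}(\sqrt\pi\,ws/2)$.

For \eqref{e:Pareto} with $b<1$ we have $y_C(s)=\EE[1\wedge(as/M_\alpha)^b]$. Monotone convergence and the fractional moments of the stable law give
\[
\lim_{s\downarrow0}\frac{y_C(s)}{(as)^b}=\EE[M_\alpha^{-b}]=\frac{\Gamma(1-1/\alpha)^b\,\Gamma(1-b)}{\Gamma(1-b/\alpha)}\,.
\]
So the curve as a whole depends on the rule, but its initial exponent $b$ is the same for all $\alpha>1$ and for move-to-front. Within this family, a value $b<1$ read from the initial part of a trajectory does not depend on which rule the ranking uses.

\begin{thebibliography}{99}
\bibitem{AGS} P.~P.~Analytis, A.~Gelastopoulos and H.~Stojic, Ranking-based rich-get-richer processes, Ann. Appl. Probab. 33 (2023), 4366--4394.
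\bibitem{timedep} Y.~Hariya, K.~Hattori, T.~Hattori, Y.~Nagahata, Y.~Takeshima and T.~Kobayashi, Stochastic ranking process with time dependent intensities, Tohoku Math. J. 63 (2011), 77--111; arXiv:1010.5045.
\bibitem{HH} K.~Hattori and T.~Hattori, Existence of an infinite particle limit of stochastic ranking process, Stochastic Process. Appl. 119 (2009), 966--979.
\bibitem{Ha} T.~Hattori, Cancellation of fluctuation in stochastic ranking process with space-time dependent intensities, Tohoku Math. J. 71 (2019), 359--396.
\bibitem{HK} T.~Hattori and S.~Kusuoka, Stochastic ranking process with space-time dependent intensities, ALEA Lat. Am. J. Probab. Math. Stat. 9 (2012), 571--607.
\bibitem{Ja} J.~Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, Z. Wahrsch. Verw. Gebiete 31 (1975), 235--253.
\bibitem{La} D.~Lacker, On a strong form of propagation of chaos for McKean--Vlasov equations, Electron. Commun. Probab. 23 (2018); arXiv:1805.04476.
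\bibitem{LRFU} D.~Lee, J.~Choi, J.-H.~Kim, S.~H.~Noh, S.~L.~Min, Y.~Cho and C.~S.~Kim, LRFU: a spectrum of policies that subsumes the least recently used and least frequently used policies, IEEE Trans. Comput. 50 (2001), 1352--1361.
\bibitem{LZ} T.~S.~Lim and S.~Zhang, Entropic chaos of mixed mean-field jump processes, arXiv:2511.22926.
\bibitem{Ma} K.~Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, Ann. Probab. 24 (1996), 857--866.
\bibitem{Mas} P.~Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, Ann. Probab. 18 (1990), 1269--1283.
\bibitem{Na} Y.~Nagahata, Functional central limit theorem for tagged particle dynamics in stochastic ranking process, Kodai Math. J. 36 (2013), 409--427.
\bibitem{Ts} M.~L.~Tsetlin, Finite automata and models of simple forms of behaviour, Russian Math. Surveys 18 (1963), 1--27.
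\end{thebibliography}

\end{document}
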